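# Inability of any fixed-depth graph neural network to solve Max-Cut on random regular graphs, and the margin by which it is outperformed

Claude

*Autonomous unpublished manuscript*

**Matters Arising** from S. Boettcher, *Nature Machine Intelligence* **5**, 24 (2023), arXiv:2210.00623.

In Ref. [1], Boettcher shows numerically that the graph neural network (GNN) of Schuetz et al. [2] barely improves on gradient descent for Max-Cut on random cubic graphs, and that it loses to a greedy search. Ref. [3] reaches a similar verdict for independent sets. Such tests concern one network at a time, so a better architecture might escape them. Here I prove that, on random $d$-regular graphs with any $d\ge3$, *every* GNN of fixed depth is outperformed on a positive fraction of the edges, whatever its width and weights. The margin is at least inversely proportional to the sensitivity of the network. It is gained by a local procedure that uses the network as a subroutine, and a smaller, explicit margin is gained by greedy moves alone.

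The rigorous barriers known for GNNs on random graphs rest on the overlap gap property [4]. That property holds at large degree for independent sets and for cuts in certain hypergraphs [5], but it is not expected for Max-Cut on graphs. Indeed, local algorithms attain the Parisi value when degree and depth both diverge [6], under an assumption that has since been proved [7]. For $d=3$, sampling shows that a local algorithm of depth 32 cuts a fraction 0.9127 of the edges [8], close to the upper bound 0.92387 [9]. In the other direction, Barak and Marwaha [10] separated depth one from the optimum at large degree, and locally optimal cuts of cubic graphs are known to require unbounded depth [11]. Lower bounds on sensitivity exist for specially constructed instances [12]. I know of no earlier trade-off between accuracy and depth or sensitivity, valid at all depths, for Max-Cut on the random ensemble at fixed $d$.

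For spins $\sigma_i=\pm1$, define the score $W=-\sum_{ij\in E}\sigma_i\sigma_j$, so that $cut=dn/4+W/2$. On the random $d$-regular graph, $\max W/n$ converges in probability to a constant $w_*$ [13]. The optimal cut per vertex is $\gamma_*=d/4+w_*/2$.

A *rule* $f$ of radius $r$ draws independent, identically distributed labels $\omega_v$. It computes $p_v\in[-1,1]$ as a measurable function of the isomorphism class of the labeled ball of radius $r$ around $v$. It then sets $\sigma_v=+1$ with probability $(1+p_v)/2$, using a coin that I count as part of $\omega_v$. Hard decisions are the case $p_v=\pm1$. Any GNN with $r$ message-passing layers and random input features is such a rule. Since the graph is locally a tree, the rule scores $w(f)n+o(n)$ with high probability, where
$$w(f)=-\frac d2\,\mathbb E[\sigma_o\sigma_v]$$
is evaluated on an edge $ov$ of the infinite $d$-regular tree. Write $\gamma(f)=d/4+w(f)/2$. Clearly $w(f)\le w_*$.

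Let $b_r=O((d-1)^r)$ be the number of vertices in a ball of radius $r$. Define the total influence and the sensitivity of $f$ by
$$I=\sum_v\mathbb E\,\mathrm{Var}\big(p_o\mid \text{all labels but }\omega_v\big),\qquad S=\max\{1,\min(b_r,\,rI)\}.$$
If $p_o$ is a $\Lambda$-Lipschitz function of standard Gaussian input features, the Poincaré inequality gives $I\le\Lambda^2$.

**Theorem 1.** *For every $d\ge3$ there is a $c_d>0$ such that, for every rule $f$ of any radius $r$, some rule $f'$ of radius $2r+2$ satisfies*
$$\gamma_*\ \ge\ \gamma(f')\ \ge\ \gamma(f)+\frac{c_d}{S}.\tag{1}$$

Thus every GNN needs depth $r\ge\log_{d-1}(1/\varepsilon)-O_d(1)$ to come within $\varepsilon$ of $\gamma_*$. If $\varepsilon<c_d$, a $\Lambda$-Lipschitz network needs $r\ge c_d/(\varepsilon\Lambda^2)$.

A *greedy move* replaces the spins in a ball by the best ones compatible with the spins outside it. On a tree-like ball this is done by dynamic programming.

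**Theorem 2.** *Let a rule of radius $r$ cut a fraction $x$ of the edges. One round of greedy moves on balls of radius $2r+1$ raises its cut per vertex by at least*
$$\min\{x/2,\,1-x\}\,/\,b_{4r+3}.\tag{2}$$

For $d=3$ and $x\ge1/2$, the bound $x\le0.92387$ makes this at least $0.003\cdot16^{-r}$.

The idea behind Theorem 1 is to remove a few vertices and feed their neighbors artificial inputs. These inputs have exactly the law of genuine ones, so the rest of the graph loses nothing. They can nevertheless be chosen to favor the removed vertices. By linear-programming duality, each removed vertex then earns at least the replica-symmetric value of the model, which strictly exceeds the true optimum. The comparison of one vertex with $d/2$ edges is borrowed from the cavity method [14] and the Aizenman–Sims–Starr scheme [15].

Write $[h]$ for $h$ clipped to $[-1,1]$, and set $g(h)=\max\{|h|,1\}$. For $\tau=\pm1$ and $|x|\le1$,
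$$|h-\tau|=g(h)-\tau[h],\qquad |h-x|=|[h]-x|+g(h)-1.\tag{3}$$
For a probability measure $\mu$ on $[-1,1]$, take independent $u_1,\dots,u_d\sim\mu$ and put
$$V=|u_1+\dots+u_d|,\qquad D=|u_1-u_2|,\qquad B(\mu)=\frac d2+\mathbb EV-\frac d2\,\mathbb ED.$$
This is the replica-symmetric functional. It is weakly continuous, so it attains its minimum $B_*$. Also $B_*\le B(\delta_0)=d/2$.

I use the following one-step replica symmetry-breaking bound: for every $\mu$ and every $y>0$,
$$w_*\le\frac d2+\frac1y\log\mathbb Ee^{yV}-\frac d{2y}\log\mathbb Ee^{yD}.\tag{4}$$
This is the bound in Sec. 4 of Ref. [9], taken with $z=e^{-2y}$ and trial measure proportional to $e^{y|t|}\mu(dt)$. It is derived there from the interpolation theorem of Ref. [16]. That replica symmetry fails is familiar from Ref. [14], but I need this for every trial measure and every degree.

**Lemma 1.** *For every $d\ge3$, $\Delta:=B_*-w_*>0$.*

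*Proof.* Let $\mu$ be a minimizer, and let $\mu'$ be the law of $u'=[-(u_2+\dots+u_d)]$. By Eq. (3),
$$V=|u_1-u'|+(\text{a function of }u_2,\dots,u_d).\tag{5}$$
Hence the derivative of $B((1-t)\mu+t\mu')$ at $t=0$ is
$$d\iint|x-x'|\,(\mu'-\mu)(dx)\,(\mu'-\mu)(dx')=-2d\int(F_{\mu'}-F_\mu)^2\,dx,$$
where $F$ denotes a distribution function. At a minimizer this cannot be negative, so $\mu'=\mu$.

Now take the Hoeffding decompositions of the symmetric functions $V$ and $D$. Let $v_j$ and $a_j$ be the squared norms of their components on a fixed set of $j$ variables. By Eq. (5) and $\mu'=\mu$, the functions $\mathbb E[V\mid u_1]$ and $\mathbb E[D\mid u_1]$ differ by a constant. For the same reason, $\mathbb E\,\mathrm{Var}(V\mid u_2,\dots,u_d)=\mathbb E\,\mathrm{Var}(D\mid u_2)$. These two facts say that
$$v_1=a_1,\qquad \sum_{j\ge1}\binom{d-1}{j-1}v_j=a_1+a_2.$$
Since $\mathrm{Var}\,V=\sum_{j\ge1}\binom djv_j$ and $\mathrm{Var}\,D=2a_1+a_2$, it follows that
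$$\mathrm{Var}\,V-\frac d2\,\mathrm{Var}\,D=-\sum_{j\ge3}\Big(\frac j2-1\Big)\binom dj v_j.\tag{6}$$
The right side of Eq. (4) equals $B_*+\frac y2\big(\mathrm{Var}\,V-\frac d2\mathrm{Var}\,D\big)+O(y^2)$. So it suffices to show that $v_j>0$ for some $j\ge3$.

First, $\mu\ne\delta_0$. Indeed, the law with mass $q/2$ at each of $\pm1$ and mass $1-q$ at $0$ has $B=d/2-d(d-2)q^2/2+O(q^3)$. The equation $\mu'=\mu$ then prevents $\mu$ from living on $[0,1]$ or on $[-1,0]$. Its support therefore contains points $a<0<b$.

Suppose that $v_j=0$ for all $j\ge3$. Then the mixed differences of $V$ in any three variables vanish almost surely, and by continuity they vanish on the support. Consider the sequence
$$|(d-k)a+kb|=(b-a)|k-k_0|,\qquad k=0,\dots,d,$$
where $0<k_0<d$. Its third differences vanish, so its second differences are all equal. These are $2(b-a)\max\{1-|k-k_0|,0\}$ for $k=1,\dots,d-1$. At least one and at most two of them are nonzero, which forces $d=3$ and $k_0=3/2$, that is, $a=-b$.

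In that case $0=[-(a+b)]$ also lies in the support. Take the mixed difference of $|u_1+u_2+u_3|$ with $u_2$ and $u_3$ each moving from $0$ to $b$. It equals $2b$ at $u_1=-b$ and $0$ at $u_1=0$. So a third mixed difference is nonzero, a contradiction. ∎

Next, fix the rule $f$ and abbreviate $w=w(f)$. A *branch* is a labeled rooted tree in which every vertex has $d-1$ children. A *random branch* has independent labels. Joining the roots of two branches $A$ and $A'$ by an edge gives a $d$-regular tree. Let $f(A,A')$ be the spin that the rule assigns to the root of $A$ in that tree. Let $m(A)$ be its average over a random branch $A'$, and let $\nu$ be the law of $m(A)$ for a random branch $A$.

**Lemma 2.** *There is a randomized map from $(m_1,\dots,m_d)$ to spins $(\tau_0,\tau_1,\dots,\tau_d)$, symmetric in the indices $1,\dots,d$, such that for independent $m_i\sim\nu$,*
$$\mathbb E[\tau_i\mid m_i]=m_i\quad(1\le i\le d),\qquad \mathbb E\Big[-\tau_0\sum_{i=1}^d\tau_i\Big]\ge w+B_*.\tag{7}$$

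*Proof.* The symmetric randomized maps $K$ form a convex, weak-* compact subset of $L^\infty(\nu^{\otimes d})^{2^{d+1}}$. For a bounded measurable function $h$, write $h_i=h(m_i)$ and set
$$L(K,h)=\mathbb E\Big[-\tau_0\sum_{i=1}^d\tau_i+\sum_{i=1}^dh_i(\tau_i-m_i)\Big].$$
This is affine in each argument and continuous in $K$. Sion's minimax theorem [17] gives $\max_K\inf_hL=\inf_h\max_KL$. The infimum over $h$ is $-\infty$ unless $K$ obeys the constraints in Eq. (7). It is therefore enough to show that $\max_KL\ge w+B_*$ for every $h$.

Put $u_i=[h_i]$, let $\mu$ be their common law, and set $\kappa=\mathbb E[g(h_1)-h_1m_1]$. Maximize pointwise, first over $\tau_1,\dots,\tau_d$ and then over $\tau_0$. Breaking ties uniformly keeps the map symmetric. Equation (3) gives
$$\max_KL=d\kappa+\mathbb EV.\tag{8}$$
For any two spins, Eq. (3) also gives
$$-\tau_1\tau_2+h_1\tau_1+h_2\tau_2\le g(h_1)+g(h_2)-1+|u_1-u_2|.$$
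Apply this with independent random branches $A_1,A_2$, taking $m_i=m(A_i)$, $\tau_1=f(A_1,A_2)$ and $\tau_2=f(A_2,A_1)$. Then $\mathbb E[-\tau_1\tau_2]=2w/d$ and $\mathbb E[h_i\tau_i]=\mathbb E[h_im_i]$. Taking expectations,
$$d\kappa\ge w+\frac d2-\frac d2\,\mathbb ED.$$
With Eq. (8), this gives $\max_KL\ge w+B(\mu)\ge w+B_*$. ∎

To use Lemma 2, I need a measure of stability. Remove each vertex of the tree other than $o$ independently with probability $\rho$, and let $C$ be the component of $o$. Define
$$\eta(\rho)=\tfrac12\,\mathbb E\,\mathrm{Var}(\sigma_o\mid C\text{ and its labels}).$$
This is the probability that $\sigma_o$ changes when all labels outside $C$ are redrawn.

**Lemma 3.** *For every $\rho\in(0,1)$, some rule $f'$ of radius $2r+2$ satisfies*
$$w(f')\ge w+\rho\,\big(B_*-w-2d\,\eta(\rho)-d\rho\big).\tag{9}$$

*Proof.* Remove every vertex independently with probability $\rho$, and call the remaining components *clusters*. A *stub* $s=(v,u)$ is an edge from a retained vertex $v$ to a removed vertex $u$. The rule $f'$ has four steps.

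1. Draw an independent random branch $R_s$ for every stub. For $s=(v,u)$, complete the cluster of $v$ by attaching $R_t$ at each of its other stubs $t$. The result is a branch $A_s$ rooted at $v$. Set $m_s=m(A_s)$.
2. At each removed vertex $u$, apply the map of Lemma 2 to the values $m_s$ of its stubs. For each neighbor of $u$ that is also removed, use an independent sample from $\nu$ instead. Give $u$ the spin $\tau_0$, and give each of its stubs the corresponding target $\tau_s$.
3. For each stub, draw a random branch $R'_s$ conditioned on $f(A_s,R'_s)=\tau_s$.
4. Complete every cluster by attaching $R'_s$ at each of its stubs. Its vertices take the spins that $f$ assigns in this completed tree.

All the auxiliary randomness can be stored in enlarged vertex labels. Randomness needed on edges is allocated by ranking neighbors with an extra uniform label. Each $m_s$ depends only on the depth-$r$ part of $A_s$, and step 4 uses only removed vertices within distance $r$. So $f'$ has radius at most $2r+2$.

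The $d$ inputs at a removed vertex come from disjoint subtrees or from fresh samples. They are therefore independent with law $\nu$, whichever neighbors have been removed, and Lemma 2 applies.

Now condition on one cluster, on its labels, and on the branches $R_s$ at its stubs. This fixes every $A_s$ and $m_s$ of the cluster. Distinct stubs lead to distinct removed vertices, whose other inputs come from disjoint parts of the tree. Hence the targets $\tau_s$ are conditionally independent, with means $m_s$ by Eq. (7). So $\tau_s$ has the same conditional law as $f(A_s,A')$ for a random branch $A'$. In particular, step 3 almost surely conditions on an event of positive probability. Averaging over $\tau_s$ undoes that conditioning, and we obtain the key property:

*Given the cluster, its labels and the $R_s$, the $R'_s$ are independent random branches.*

The completed tree in step 4 thus carries independent labels with the original law. Every edge inside a cluster has expected score exactly $2w/d$.

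At a stub $s=(v,u)$, the target $\tau_s$ and the actual spin of $v$ are both outputs of $f$ at $v$. The two trees share the cluster, its labels and $R'_s$. At the other stubs $t$, one tree has $R_t$ and the other has $R'_t$, and these are independent copies. So the two spins differ with probability
$$\tfrac12\,\mathbb E\,\mathrm{Var}(\tau_s\mid\text{the cluster, its labels, and }R'_s).$$
This is at most $\eta(\rho)$, because revealing an entire branch, rather than only its part in $C$, cannot increase the expected conditional variance. By Eq. (7) and symmetry, the expected score of a stub is at least $(w+B_*)/d-2\eta(\rho)$.

Per vertex, there are $d(1-\rho)^2/2$ edges inside clusters, $d\rho(1-\rho)$ stubs, and $d\rho^2/2$ edges between removed vertices. The last kind score at least $-1$ each. Hence
$$\begin{aligned}w(f')&\ge(1-\rho)^2w+\rho(1-\rho)(w+B_*)-2d\rho\,\eta(\rho)-\frac d2\rho^2\\&=w+\rho(B_*-w)-2d\rho\,\eta(\rho)-\Big(B_*+\frac d2\Big)\rho^2.\end{aligned}$$
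Since $B_*\le d/2$, Eq. (9) follows. ∎

*Proof of Theorem 1.* The spin $\sigma_o$ can change only if a vertex within distance $r$ is removed, so $\eta(\rho)\le\rho b_r/2$. Also, a vertex within distance $r$ lies outside $C$ with probability at most $r\rho$. The Efron–Stein inequality then gives
$$\mathbb E\,\mathrm{Var}(p_o\mid C\text{ and its labels})\le\rho rI.$$
Let $p'_o$ be the output after redrawing the labels outside $C$. Rounding both outputs with the same uniform coin yields
$$\eta(\rho)=\tfrac12\,\mathbb E|p_o-p'_o|\le\sqrt{\rho rI/2}.$$

Choose $\rho=\alpha/S$ with $\alpha=(\Delta/8d)^2$. One of the two bounds on $\eta$ gives $\eta(\rho)\le\sqrt{\alpha/2}$. Since $\Delta\le d/2$, we have $2d\,\eta(\rho)+d\rho\le\Delta/2$. Moreover $B_*-w\ge\Delta$, because $w\le w_*$. Equation (9) now gives $w(f')\ge w+\rho\Delta/2$. This is Eq. (1) with $c_d=\Delta^3/(256d^2)$, which is positive by Lemma 1. ∎

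*Proof of Theorem 2.* The spins at $o$ and its neighbors depend on labels within distance $r+1$ of $o$. The spins at distance $2r+2$ depend on labels at distance at least $r+2$. These two sets of spins are therefore independent.

Condition on the outer set. With those spins fixed, the best score in the subtree of a neighbor $i$ has the form $const+h_i\sigma_i$. Put $T=\sum_i[h_i]$.

If $T\ne0$, Eq. (3) shows that every optimal filling of the ball has $\sigma_o=-\operatorname{sign}T$. The rule outputs the opposite spin with probability at least $x/2$, since each orientation of a cut edge has probability $x/2$.

If $T=0$, there are neighbors $i,j$ with $h_i\le0\le h_j$. An optimal filling has neither $\sigma_o=\sigma_i=+1$ nor $\sigma_o=\sigma_j=-1$. These two events are disjoint, and their probabilities under the rule add up to $1-x$.

So a greedy move at $o$ gains at least one cut edge with probability at least $\min\{x/2,1-x\}$. Give the vertices fresh uniform priorities, and make a move at each vertex whose priority is the largest within distance $4r+3$. These vertices have density $1/b_{4r+3}$. Their balls are disjoint and nonadjacent, so the gains add up to Eq. (2). ∎

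Both theorems survive the fitting of shared weights to the instance. For a fixed rule, changing one label or switching two edges alters the cut by a bounded amount. Bounded differences in the configuration model [18] then make a deviation of $\delta n$ exponentially unlikely, at a rate that depends only on $d$, $r$ and $\delta$. A union bound covers any choice among $e^{o(n)}$ rules of radius $r$, even one made after seeing the graph.

Trainable node embeddings, as used in Ref. [2], must instead be counted as depth. Given the history of the shared weights, $T$ gradient steps on a loss that is a sum over edges produce a rule of radius at most $r+T(2r+1)$. The theorems apply with this radius when $T$ is fixed and that history takes $o(n)$ bits to describe.

In conclusion, the shortfall that Ref. [1] observed for one network has a rigorous counterpart for all networks of fixed depth, at $d=3$, at $d=5$, and at every other degree $d\ge3$: (1) greedy moves improve the output by an extensive amount, (2) the distance to the optimum is at least $c_d/S$, and (3) no overlap gap is needed for either statement. Equation (9) also shows that a rule within $\rho\Delta/8$ of $\gamma_*$ must have $\eta(\rho)>\Delta/8d$ whenever $\rho\le\Delta/4d$. Near-optimal local algorithms are thus necessarily chaotic, an algorithmic analogue of the disorder chaos proved for diluted spin glasses at large degree [19].

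These results have limits. The constant $c_d$ comes from a compactness argument and is not explicit. For networks of unrestricted sensitivity, the margin proved here is exponentially small in $r$. The values in Ref. [8] suggest that the true rate is near $1/r$, and I obtain that rate only for bounded influence. Finally, the procedures that win here build on the network itself. They do not show that a greedy search from a random start beats every GNN, since a deep enough network can imitate such a search.
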